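\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\omg}{\underline{\omega}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{A Mittag-Leffler Lemma And Overconvergent Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that overconvergent modular forms of small slope are
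classical, in the general form due to Kassaei. We approximate an overconvergent
form by algebraic modular forms with poles at certain cusps, and observe that
$\U_p$ is divisible by $p^{k-1}$ on their principal parts. The argument needs no
analytic continuation, no gluing, and no cohomology of rigid or adic spaces.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, an integer $N\geq 5$ not divisible by $p$, an integer
$m\geq 1$, and a weight $k\in\Z$. We work over a finite extension $K$ of $\Qp$,
and normalize valuations by $v(p)=1$ and $|\cdot|=p^{-v(\cdot)}$. An
\emph{overconvergent} modular form of weight $k$ and level $\Gamma_1(Np^m)$ is a
section of $\omg^k$ on some strict neighbourhood, in $X_1(Np^m)_K^\an$, of the
component of the ordinary locus through the cusp $\infty$. It is
\emph{classical} if it is the restriction of a section on the whole curve. The
basic criterion for classicality is the following.

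\begin{thm}[Coleman \cite{Co1,Co2}]\label{coleman}
An overconvergent form $f$ of weight $k$ which satisfies $\U_pf=af$ with
$v(a)<k-1$ is classical.
\end{thm}

Several proofs are known. Coleman's rests on the de Rham cohomology of wide open
subsets of the modular curve. Kassaei \cite{Kas} starts from Buzzard's analytic
continuation of $f$ \cite{Bu} and defines $f$ on the rest of the curve by an
infinite series. He then joins the two pieces, using norm estimates near the
ordinary locus and a gluing lemma that depends on a theorem of Bartenwerfer.
Boxer and Pilloni \cite{BP1,BP2} let $\U_p$ act on cohomology with supports on
the adic modular curve, and bound its slopes there. Howe \cite{Ho2} has a very
brief deduction of the theorem from an embedding of the quotient of
overconvergent forms by classical forms into completed cohomology. That
embedding \cite{Ho1,Pa} requires the perfectoid modular curve and the
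Hodge--Tate period map.

Our aim is to show that the theorem follows from a computation with
$q$-expansions of algebraic modular forms. We prove it in the stronger form
given by Kassaei. From now on we write $\U$ for $\U_p$.

\begin{thm}[Kassaei \cite{Kas}]\label{mainintro}
Suppose that every root in $\Cp$ of the polynomial $R(x)\in K[x]$ has valuation
less than $k-1$. Then an overconvergent form $f$ over $K$, of weight $k$ and
level $\Gamma_1(Np^m)$, is classical as soon as $R(\U)f$ is.
\end{thm}

Here is the idea, for $m=1$. A cusp is given by a level structure $(i,P)$ on
the Tate curve, where $P$ has order $p$. Let $A$ be the space of algebraic
modular forms of weight $k$ which may have poles at the cusps with
$P\notin\mu_p$, and nowhere else. Take $g\in A$ and expand $\U g$ at such a cusp
$c$. Of the $p$ terms in $\U g$, all but one involve cusps where $g$ is
holomorphic. The remaining term comes from the quotient by $\mu_p$, and gives
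\begin{equation}\label{intro}
(\U g)_c(q)=p^{k-1}g_{c'}(q^p)+(\text{terms without a pole})
\end{equation}
for a cusp $c'$. So $T=p^{1-k}\U$ preserves the module $A^+$ of forms in $A$
whose principal parts have integral coefficients.

Now let $B$ be a Banach space of overconvergent forms, with unit ball $B^+$. The
space $A$ is dense in $B$, and $T$ is completely continuous. Hence
$TB^+\subset B^++p^{-s}A^+$ for some $s$, and therefore
\[
\Lambda=B^++p^{-s}A^+
\]
is stable under $T$. On the other hand, a Mittag-Leffler lemma shows that $A^+$,
and so $\Lambda$, is bounded modulo classical forms. The powers of $T$ are thus
uniformly bounded on the quotient of $B$ by the classical forms, and $\U$ has no
eigenvalue of valuation less than $k-1$ on this quotient. That is the theorem.

We take for granted the finiteness of coherent cohomology of a proper scheme,
and the foundational facts recalled in \S\S\ref{curves}--\ref{oc}: the
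description of the cusps by the Tate curve, the canonical subgroup, and the
complete continuity of $\U$. No spectral theory is used. The form $f$ is never
extended across the supersingular locus, and all $p$, $m$ and $k$ are treated
together. Unlike Kassaei's method, ours needs cusps, so it does not apply to
compact Shimura curves.

Some of the ingredients have appeared before. Singling out the quotient by the
canonical subgroup as the source of the factor $p^{k-1}$ is the key idea of
\cite{Kas}, and (\ref{intro}) is what remains of it at the cusps. Poles of
$\U g$ are computed with Tate curves in \cite[Appendix A]{KMc}. The plan of
bounding $\U$ on the obstruction to classicality is that of \cite{BP1,Ho2}, and
has an earlier counterpart in Stevens's control theorem for modular symbols
(see \cite{PS}). For the density of $A$ we use the modular unit
$\Delta(pz)/\Delta(z)$, whose relation to overconvergence is familiar when
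$X_0(p)$ has genus zero; see \cite{Sm} and \cite[Theorem 1]{Lo}. What is new,
to our knowledge, is the construction of the stable lattice $\Lambda$ from
principal parts.

The paper is arranged as follows. The Mittag-Leffler lemma is in
\S\ref{thelemma}. In \S\ref{review} we recall the background and prove that $A$
is dense in $B$. Theorem \ref{mainintro} is proved in \S\ref{classicality}.

\section{The Mittag-Leffler Lemma}\label{thelemma}

Let $X$ be a proper flat curve over the ring of integers $\cO_K$, and let $\cL$
be an invertible sheaf on $X$. A point $x$ of $X_K^\an$ with residue field $L$
extends to a point $\tilde x\in X(\cO_L)$. We give the line $x^*\cL$ the norm
for which a generator of $\tilde x^*\cL$ has norm $1$. This defines $|g(x)|$
for any section $g$ of $\cL$ near $x$.

Let $D\subset X$ be a finite union of pairwise disjoint sections lying in the
smooth locus. For each of these sections $c$, identify the completion of $X$
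along $c$ with the formal spectrum of $\cO_K[[t_c]]$, and trivialize $\cL$ on
it. A section $g\in H^0(X_K-D_K,\cL)$ then has an expansion in $K((t_c))$. The
finitely many terms with negative exponent form the \emph{principal part} of $g$
at $c$. We call it \emph{integral} if its coefficients lie in $\cO_K$.

The point of the next lemma is that the bound does not depend on the orders of
the poles.

\begin{lemma}[The Mittag-Leffler Lemma]\label{ML}
There is an integer $e\geq 0$ with the following property. If all principal
parts of $g\in H^0(X_K-D_K,\cL)$ are integral, then there is
$F\in H^0(X_K,\cL)$ such that $|(g-F)(x)|\leq p^e$ at every point $x$ whose
reduction does not lie on $D$.
\end{lemma}

\begin{proof}
Let $j\colon X-D\to X$ be the inclusion. The sheaf $j_*j^*\cL/\cL$ is supported
on $D$, and its module of global sections is the module
$\cP=\bigoplus_c t_c^{-1}\cO_K[t_c^{-1}]$ of integral principal parts. We get an
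exact sequence
\[
H^0(X-D,\cL)\longrightarrow\cP\stackrel{\partial}{\longrightarrow}H^1(X,\cL).
\]
Since $X$ is proper, $H^1(X,\cL)$ is a finitely generated $\cO_K$-module. Choose
$e$ so that $p^e$ kills its torsion submodule.

Let $\xi\in\cP$ be the collection of principal parts of $g$. For large $n$ we
have $p^ng\in H^0(X-D,\cL)$, so $\partial\xi$ is torsion. Hence
$\partial(p^e\xi)=0$, and some $g_0\in H^0(X-D,\cL)$ has principal parts
$p^e\xi$. Then $F=g-p^{-e}g_0$ has no poles. If the reduction of $x$ is not on
$D$, then $\tilde x$ factors through $X-D$, and so $|g_0(x)|\leq 1$.
\end{proof}

\section{Overconvergent modular forms}\label{review}

The spaces of classical and of overconvergent forms commute with finite
extension of $K$. So a form which becomes classical over a finite extension is
already classical, and we may enlarge $K$ at will. We assume from now on that
$K$ contains the $Np^m$-th roots of unity.

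\subsection{Modular curves and their cusps}\label{curves}
The non-cuspidal part $Y_K$ of $X_K=X_1(Np^m)_K$ classifies triples $(E,i,P)$,
with $E$ an elliptic curve, $i\colon\mu_N\hookrightarrow E$, and $P$ a point of
exact order $p^m$. We always write
\[
G=\langle p^{m-1}P\rangle
\]
for the subgroup of order $p$ of $\langle P\rangle$. Let $X$ be the
normalization in $X_K$ of the smooth proper curve $X_1(N)_{\cO_K}$. It is proper
and flat over $\cO_K$. Let $\omg$ on $X$ be the pullback of the usual sheaf on
$X_1(N)_{\cO_K}$.

Each cusp is represented by a level structure $(i,P)$ on
$\Tate(q)=\mathbb{G}_m/q^{\Z}$. The cusps extend to pairwise disjoint sections of
$X$. The completion of $X$ along a cusp of width $n$ is given by
$\cO_K[[q^{1/n}]]$, and there $\omg$ is generated by $dz/z$. For
$X_1(N)_{\cO_K}$ these facts are in \cite[Chapters 8 and 10]{KM}. They pass to
$X$ because normalization commutes with completion. Indeed, over a cusp of
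$X_1(N)$ of width $d$, the $p^m$-torsion of $\Tate(q)$ becomes rational in the
cyclic extension obtained by adjoining $q^{1/dp^m}$, and the normalizations of
$\cO_K[[q^{1/d}]]$ in the subextensions are the rings $\cO_K[[q^{1/dp^j}]]$.

For $g\in H^0(Y_K,\omg^k)$, define the $q$-expansions
$g_{i,P}(q)\in K((q^{1/Np^m}))$ by
\[
g(\Tate(q),i,P)=g_{i,P}(q)\,(dz/z)^k.
\]
Let $D\subset X$ be the union of the cusps at which $G\neq\mu_p$. We are in the
setting of \S\ref{thelemma} with $\cL=\omg^k$, and principal parts are read off
from $q$-expansions. Put
\[
M=H^0(X_K,\omg^k),\qquad A=H^0(X_K-D_K,\omg^k),
\]
and let $A^+\subset A$ be the $\cO_K$-module of forms whose principal parts are
all integral. A principal part has finitely many terms, so
$A=\bigcup_{s\geq0}p^{-s}A^+$.

\subsection{Overconvergent forms and the operator $\U$}\label{oc}
For an elliptic curve $E$ over $\overline K$ with good reduction, let $h(E)$ be
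the minimum of $1$ and the valuation of a lift of its Hasse invariant. Put $h=0$
for Tate curves and at the cusps. We recall the following from the Katz--Lubin
theory; see \cite[Chapter 3]{Ka}, and \cite[\S3]{Bu} for a treatment that
includes $p=2,3$.

If $h(E)<p^{2-n}/(p+1)$, then $E$ has cyclic canonical subgroups
$H_1\subset\dots\subset H_n$ of orders $p,\dots,p^n$, which vary analytically
with $E$. For a Tate curve, $H_n=\mu_{p^n}$. If $E$ has good reduction and $t$ is
a parameter on its formal group, then $H_1$ lies in the formal group, and the
Newton polygon of $[p](t)$ shows that a point $y$ of order $p$ in the formal
group satisfies
\begin{equation}\label{newton}
\begin{aligned}
v(t(y))&=\frac{1-h(E)}{p-1}&&\text{if } h(E)<\tfrac{p}{p+1}\text{ and }y\in H_1,\\
v(t(y))&\leq\frac{1}{p^2-1}&&\text{otherwise.}
\end{aligned}
\end{equation}

For rational $\eps$ with $0<\eps<p^{2-m}/(p+1)$, let $\cX(\eps)\subset X_K^\an$
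be the affinoid where $h(E)\leq\eps$ and $\langle P\rangle=H_m$. (It is
$X_1(Np^m)_K^{\geq r}$ in the notation of \cite{Kas}, with $r=p^{-\eps}$.) The
space of overconvergent forms is the direct limit of the spaces
$H^0(\cX(\eps),\omg^k)$ as $\eps\to0$. The operator $\U$ is given, on
overconvergent forms and on $H^0(Y_K,\omg^k)$ alike, by
\begin{equation}\label{defU}
(\U g)(E,i,P)=\frac1p\sum_{C\neq G}\pr^*g(E/C,\bar i,\bar P).
\end{equation}
Here $C$ runs over the subgroups of order $p$ other than $G$, and $\pr^*$ is the
isomorphism on $k$-th powers of invariant differentials induced by
$\pr\colon E\to E/C$.

Fix a rational $\eps$ with $0<\eps<p^{1-m}/(p+1)$. Let
$B=H^0(\cX(\eps),\omg^k)$, a Banach space for the norm
$|f|=\sup_{x\in\cX(\eps)}|f(x)|$, and let $B^+$ be its unit ball. We use three
standard facts.

\begin{enumerate}
\item[(a)] \emph{No point of $\cX(\eps)$ has its reduction on $D$.} A point
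reducing to $D$ is a cusp or a Tate curve with $G\neq\mu_p$, whereas $G=H_1$ on
$\cX(\eps)$.

\item[(b)] \emph{$\cX(\eps)$ is open and closed in the locus $h\leq\eps$ of
$X_K^\an$.} Over the locus $h\leq\eps$ of $X_1(N)_K^\an$, the subgroup $H_m$
defines a section of the finite covering of level
$\Gamma_1(N)\cap\Gamma_0(p^m)$. The curves being smooth, the image of this
section is open and closed, and $\cX(\eps)$ is its preimage.

\item[(c)] \emph{$\U$ is completely continuous on $B$}, that is, a limit in
operator norm of continuous operators of finite rank. For
$(E,i,P)\in\cX(p\eps)$, the triples on the right of (\ref{defU}) lie in
$\cX(\eps)$. So $\U$ factors through the restriction map
$H^0(\cX(p\eps),\omg^k)\to B$, which is completely continuous. See
\cite[\S3]{Bu} and \cite[\S A5]{Co3}.
\end{enumerate}

By (a), and since $X_K$ is connected, restriction identifies $M$ and $A$ with
subspaces of $B$. By (a) and Lemma \ref{ML}, there is $e\geq0$ such that
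\begin{equation}\label{bounded}
A^+\subset p^{-e}B^++M.
\end{equation}

\subsection{Approximation by meromorphic forms}

\begin{lemma}\label{dense}
The space $A$ is dense in $B$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the discriminant form, and define a function on $Y_K$ by
\[
w(E,i,P)=\pr^*\Delta(E/G)\,/\,\Delta(E),\qquad \pr\colon E\to E/G.
\]
On $\Tate(q)$ we have $w=p^{12}\Delta(q^p)/\Delta(q)$ if $G=\mu_p$. Otherwise
$w=\Delta(q')/\Delta(q)$, where $q'$ is a $p$-th root of $q$. Since
$\Delta(q)\in q+q^2\Z[[q]]$, the poles of $w$ are exactly the points of $D_K$.
Hence $w\colon X_K-D_K\to\mathbb{A}^1_K$ is finite.

Let $\mathbb{D}$ be the closed disc $v\geq12(1-\eps)$, and let
$\cW=w^{-1}(\mathbb{D})$. We claim that
\begin{equation}\label{disc}
\cW=\{h(E)\leq\eps\ \text{ and }\ G=H_1\}.
\end{equation}
For cusps and Tate curves this follows from the formulas above, which give
$v(w)>12$ if $G=\mu_p$, and $v(w)<0$ if not. Suppose that $E$ has good
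reduction. Then the discriminants of $E$ and $E/G$ are units, so $v(w)=12\delta$,
where $\delta$ is the valuation of the derivative of $\pr$ at the origin. If $G$
is not in the formal group, then $\pr$ is \'etale on the integral models and
$\delta=0$. Otherwise, for a suitable parameter on $E/G$, the isogeny is given on
formal groups by $\prod_{y\in G}(t+_{\widehat E}t(y))$ (see \cite{Lu}), and so
$\delta=\sum_{0\neq y\in G}v(t(y))$. By (\ref{newton}), $\delta=1-h(E)$ if $G$ is
canonical, and $\delta\leq1/(p+1)<1-\eps$ in all other cases. This proves
(\ref{disc}).

By (\ref{disc}) and (b), $\cX(\eps)$ is open and closed in $\cW$. So any
$f\in B$ extends by zero to $\cW$. As $w$ is finite, $A$ is generated over
$K[w]$ by finitely many forms $g_1,\dots,g_l$, and
$H^0(\cW,\omg^k)=A\otimes_{K[w]}\cO(\mathbb{D})$. Thus
$f=\sum_j\phi_j(w)g_j$, with power series $\phi_j$ converging on $\mathbb{D}$.
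Truncating these series gives elements of $A$ which tend to $f$.
\end{proof}

\section{Classicality of overconvergent modular forms}\label{classicality}

We keep the notation of \S\ref{review}, and write
$\|f\|=\inf_{F\in M}|f-F|$ for the distance from $f\in B$ to the classical
forms. The space $M$ is finite-dimensional, hence closed in $B$. So $\|f\|=0$ if
and only if $f$ is classical.

\begin{thm}\label{main}
\textup{(i)} There is a constant $\kappa$ such that
$\|\U^nf\|\leq\kappa\,p^{-n(k-1)}|f|$ for all $f\in B$ and all $n\geq0$.

\textup{(ii)} Suppose that all roots of $R(x)\in K[x]$ in $\Cp$ have valuation
less than $k-1$. If $f\in B$ and $R(\U)f\in M$, then $f\in M$.
\end{thm}

Part (ii) is Theorem \ref{mainintro}, since for small enough $\eps$ a form $f$ as
in that theorem lies in $B$ and satisfies $R(\U)f\in M$. The case $R(\U)f=0$
gives Theorem \ref{coleman}, for generalized eigenforms as well.

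\begin{cor}[Coleman]
Every overconvergent generalized $\U$-eigenform of weight $k$ and level
$\Gamma_1(Np^m)$ whose slope is less than $k-1$ is classical.
\end{cor}

\subsection{Proof of the Theorem}
Put $T=p^{1-k}\U$. We begin with the computation announced in the Introduction.

\begin{prop}\label{poles}
We have $TA^+\subset A^+$ and $TM\subset M$.
\end{prop}

\begin{proof}
Let $g\in A$. We evaluate (\ref{defU}) on $E=\Tate(q)$, with any level structure
$(i,P)$, one term at a time.

Suppose that $C\neq\mu_p$. Then $C$ is generated by a $p$-th root $q'$ of $q$,
and $\pr$ is the map $\Tate(q)\to\Tate(q')$ induced by the identity of
$\mathbb{G}_m$. Both $G$ and $\mu_p$ are complements to $C$ in $E[p]$, so they
have the same image, namely $\mu_p\subset\Tate(q')$. The term of $C$ therefore
comes from a $q$-expansion of $g$ at a cusp outside $D$, with $q'$ in place of
$q$. It contains no negative powers of $q$.

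The subgroup $C=\mu_p$ occurs in the sum only if $G\neq\mu_p$. Hence $\U g$ has
no pole outside $D$, that is, $\U g\in A$. For $C=\mu_p$, the map $\pr$ is
$\Tate(q)\to\Tate(q^p)$, $z\mapsto z^p$, and $\pr^*(dz/z)=p\,dz/z$. So this term
contributes $p^{k-1}g_{i',P'}(q^p)$, for some level structure $(i',P')$ on
$\Tate(q)$.

Thus, at a cusp in $D$, the principal part of $(Tg)_{i,P}(q)$ equals that of
$g_{i',P'}(q^p)$. It is integral if $g\in A^+$, and zero if $g\in M$.
\end{proof}

We now prove (i). By (c), $T$ is the sum of a continuous operator of finite rank
and an operator which preserves $B^+$. A bounded $\cO_K$-submodule of a
finite-dimensional space is finitely generated, so there are
$f_1,\dots,f_r\in B$ with
\[
TB^+\subset B^++\cO_Kf_1+\dots+\cO_Kf_r.
\]
The $f_j$ matter only modulo $B^+$. By Lemma \ref{dense} we may take them in
$A$, and then they lie in $p^{-s}A^+$ for some $s\geq0$. Set
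\[
\Lambda=B^++p^{-s}A^+.
\]
We have just seen that $TB^+\subset\Lambda$, so Proposition \ref{poles} gives
$T\Lambda\subset\Lambda$. With (\ref{bounded}), we obtain for all $n\geq0$
\[
T^nB^+\subset\Lambda\subset p^{-s-e}B^++M.
\]
Any non-zero $f\in B$ can be scaled by a power of $p$ so that
$p^{-1}<|f|\leq1$. Hence $\|T^nf\|\leq p^{s+e+1}|f|$ for all $f\in B$. This is
(i), with $\kappa=p^{s+e+1}$.

For (ii), suppose first that $\U f-af\in M$ with $v(a)<k-1$. As $\U M\subset M$,
we have $\U^nf-a^nf\in M$ for all $n$, and (i) gives
\[
\|f\|=|a|^{-n}\,\|\U^nf\|\leq\kappa\,p^{-n(k-1-v(a))}|f|.
\]
The right side tends to $0$, so $f\in M$. In general we may enlarge $K$ so that
$R$ splits, and argue by induction on its degree, the case of a non-zero
constant being trivial. Write $R(x)=(x-a)R_1(x)$. The case just treated, applied
to $R_1(\U)f$, shows that $R_1(\U)f\in M$. By induction, $f\in M$. \qed

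\end{document}
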